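\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pvar}[1]{#1\text{-}\mathrm{var}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Liouville regularity without Young integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the variation criterion of Asano and Ike for a Jordan curve to be Liouville regular.
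An embedded polygonal arc is cut by a line into simple loops, and each loop encloses no more area than its convex hull.
This one estimate covers all three types of arcs in the criterion, and the Arzel\`a--Ascoli theorem then produces the Liouville primitive.
The argument also reaches the critical exponent: every Jordan curve of finite $2$-variation is Liouville regular, and hence inscribes rectangles of all aspect ratios.
\end{abstract}

\maketitle

\section{Introduction}

Does a given Jordan curve pass through the four vertices of a rectangle of a given shape?
This is the Rectangular Peg Problem, and the case of a square goes back to Toeplitz.
Greene and Lobb~\cite{GL21} settled it for smooth curves.
Asano and Ike extended their result as follows; according to~\cite{AI}, Guillermou found the same extension independently.

\begin{theorem}[{\cite[Thm.~1.3]{AIpeg}}]\label{thm:peg}
A Liouville regular Jordan curve inscribes rectangles of all aspect ratios.
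\end{theorem}

To explain the hypothesis, let $\lambda=\xi\,dx$ on the plane $\bR^2_{x,\xi}$.
The \emph{primitive} of a Lipschitz path $\alpha=(x_\alpha,\xi_\alpha)\colon[a,b]\to\bR^2$ is the function
\[
  F_\alpha(t)\coloneqq\int_a^t\alpha^*\lambda=\int_a^t\xi_\alpha(s)\,x_\alpha'(s)\,ds .
\]
We regard a map on $S^1=\bR/2\pi\bZ$ as a periodic map on $\bR$, and in that case we integrate from $0$.

\begin{definition}[{\cite[Def.~1.2]{AI}}]\label{def:regular}
A Jordan curve $c\colon S^1\to\bR^2$ is \emph{Liouville regular} if it is the uniform limit of $C^1$-embeddings $c_n\colon S^1\to\bR^2$ whose primitives $F_{c_n}$ converge locally uniformly on $\bR$.
The limit of the $F_{c_n}$ is called a \emph{Liouville primitive}.
\end{definition}

A \emph{Jordan arc} is a continuous injection $\gamma=(x_\gamma,\xi_\gamma)\colon[a,b]\to\bR^2$.
For a function or path $u$ on $[a,b]$, the \emph{$p$-variation} $\|u\|_{\pvar p}$ is the supremum of $(\sum_i|u(t_{i+1})-u(t_i)|^p)^{1/p}$ over all partitions of $[a,b]$.
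Our aim is a simpler proof of the main theorem of~\cite{AI}.

\begin{theorem}[{\cite[Thm.~1.6]{AI}}]\label{thm:main}
A Jordan curve is Liouville regular if it can be divided into finitely many consecutive arcs, each belonging to one of these classes:
\begin{enumerate}[(i)]
\item arcs $\gamma$ with $\|\xi_\gamma\|_{\pvar p}<\infty$ and $\|x_\gamma\|_{\pvar q}<\infty$, where $p,q\ge1$ and $1/p+1/q>1$;
\item arcs $\gamma$ with $\|x_\gamma\|_{\pvar 1}<\infty$;
\item arcs $\phi\circ\gamma$, where $\gamma$ is a Jordan arc as in (i) or (ii) and $\phi$ is an area-preserving bi-Lipschitz homeomorphism of $\bR^2$.
\end{enumerate}
The exponents and the map $\phi$ may change from one arc to the next.
\end{theorem}

Only one feature of conditions (i) and (ii) will be used, namely that the following quantity is finite.

\begin{definition}\label{def:hull}
The \emph{hull variation} of a Jordan arc $\gamma\colon[a,b]\to\bR^2$ is
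\[
  W(\gamma)\coloneqq\sup\sum_k\Area\bigl(\conv\gamma(J_k)\bigr)\in[0,\infty].
\]
Here $\conv$ denotes the convex hull, and $(J_k)_k$ runs over the finite families of nondegenerate compact subintervals of $[a,b]$ with pairwise disjoint interiors.
\end{definition}

H\"older's inequality gives $W(\gamma)<\infty$ in cases (i) and (ii), even if $1/p+1/q=1$ (Lemma~\ref{lem:holder}).
Theorem~\ref{thm:main} is therefore a special case of the next statement.

\begin{theorem}\label{thm:hull}
Suppose that a Jordan curve $c$ can be divided into finitely many consecutive arcs $\phi_j\circ\gamma_j$, where each $\gamma_j$ is a Jordan arc with $W(\gamma_j)<\infty$ and each $\phi_j$ is a Lipschitz homeomorphism of $\bR^2$.
Then $c$ is Liouville regular.
\end{theorem}

Note that the $\phi_j$ need not preserve area.
Taking $p=q=2$ and applying Theorem~\ref{thm:peg}, we also obtain the following.

\begin{corollary}\label{cor:two}
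Every Jordan curve of finite $2$-variation, in particular every $1/2$-H\"older Jordan curve, is Liouville regular and inscribes rectangles of all aspect ratios.
\end{corollary}

This was proved for finite $p$-variation with $p<2$ by Li--Pan~\cite{LiPan} and by Asano--Ike~\cite{AI}.
The latter also treat arcs that can be enhanced to geometric $2$-rough paths~\cite[Rem.~3.6]{AI}.
We know of no earlier proof for all curves of finite $2$-variation.
For Liouville regularity the exponent $2$ is optimal; see Remark~\ref{rem:sharp}.
\medskip

The proofs in \cite{AI,LiPan} start from the Young integral $\int\xi_\gamma\,dx_\gamma$ and show that the primitives of embedded inscribed polygons converge to it.
They combine the interpolation theorem of Boedihardjo--Geng~\cite{BG}, convergence in variation norms, and the Young--Lo\`eve estimate~\cite{Young}.
In~\cite{AI}, class (ii) requires a separate Riemann--Stieltjes argument, and class (iii) requires a potential for $\phi^*\lambda-\lambda$.

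Two observations make these tools unnecessary.
First, Definition~\ref{def:regular} does not ask us to identify the limit, so equicontinuity of the primitives is enough.
Second, embeddedness of the polygons can be used to prove equicontinuity: the excursions of an embedded arc away from a line close up to Jordan curves, and the integral of $\lambda$ over a Jordan curve is, up to sign, the enclosed area.
Apart from basic real analysis and the Jordan curve theorem, this last fact is all that we quote for the proof.
It is the classical Green formula
\begin{equation}\label{eq:green}
  \Bigl|\int_\Gamma\lambda\Bigr|=\Area(D)
\end{equation}
for a rectifiable Jordan curve $\Gamma$ with bounded complementary component $D$; see \cite[Ch.~10]{Apostol}.

We keep from \cite{AI,LiPan} the plan of approximating by embedded polygons and smoothing them, and from~\cite{AI} the idea of trimming the approximations near the junctions.
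We do not reprove the formulas for the primitive given in~\cite{AI}, nor the other results of that paper, such as its conformal criterion.
\smallskip

Section~\ref{sec:general} reduces Liouville regularity to equicontinuity of primitives.
Section~\ref{sec:hull} establishes this equicontinuity and concludes the proofs.

\section*{Use of AI}

The arguments and the text of this paper were produced by Claude, an AI system.

\section{General facts on polygons and primitives}\label{sec:general}

No variation hypothesis is needed in this section.
A path is called \emph{polygonal} if it is continuous and piecewise affine, with finitely many pieces (per period, in the closed case).

\subsection{Two elementary lemmas}

Given a path $\gamma$ on $[a,b]$ and a partition $\Delta=\{a=t_0<\dots<t_m=b\}$ of mesh $|\Delta|$, let $\gamma^\Delta$ be the path that agrees with $\gamma$ on $\Delta$ and is affine in between.
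It tends uniformly to $\gamma$ as $|\Delta|\to0$, and it is $K$-Lipschitz whenever $\gamma$ is.

The first lemma is due to Werness~\cite{Werness}; see also \cite[Thm.~2.1]{BG}.
As in~\cite{BG}, crossings are excluded by the triangle inequality.
In place of the last exit times used there we take a chain with the fewest vertices, a device familiar from shortest paths in unit disk graphs.

\begin{lemma}\label{lem:polygon}
Every Jordan arc $\gamma$ admits partitions $\Delta$ of arbitrarily small mesh such that $\gamma^\Delta$ is injective.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$.
By uniform continuity there are partitions whose vertices $z_i=\gamma(t_i)$ satisfy $|z_{i+1}-z_i|\le\varepsilon$ for all $i$.
Let $\Delta$ be one with the fewest points.
Since $\gamma^{-1}$ is uniformly continuous, $|\Delta|\to0$ as $\varepsilon\to0$.
Minimality gives
\begin{equation}\label{eq:far}
  |z_k-z_i|>\varepsilon\quad\text{for }k\ge i+2,
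\end{equation}
because otherwise the points between $t_i$ and $t_k$ could be deleted.

If adjacent edges $[z_i,z_{i+1}]$ and $[z_{i+1},z_{i+2}]$ share a point other than $z_{i+1}$, then one contains the other, so $|z_{i+2}-z_i|\le\varepsilon$.
If edges $[z_i,z_{i+1}]$ and $[z_k,z_{k+1}]$ with $k\ge i+2$ meet, then the triangle inequality through a common point yields
\[
  |z_k-z_i|+|z_{k+1}-z_{i+1}|\le|z_{i+1}-z_i|+|z_{k+1}-z_k|\le2\varepsilon .
\]
Both conclusions contradict \eqref{eq:far}.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
If $K$-Lipschitz paths $\beta_k$ converge uniformly to $\alpha$ on $[a,b]$, then $F_{\beta_k}\to F_\alpha$ uniformly.
\end{lemma}
\begin{proof}
The limit $\alpha$ is also $K$-Lipschitz.
For $\beta=\beta_k$, integration by parts gives
\[
  F_\beta(t)-F_\alpha(t)
  =\int_a^t\bigl((\xi_\beta-\xi_\alpha)x_\beta'-(x_\beta-x_\alpha)\xi_\alpha'\bigr)\,ds
  +\bigl[\xi_\alpha(x_\beta-x_\alpha)\bigr]_a^t .
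\]
Its absolute value is at most $2\bigl(K(b-a)+\|\xi_\alpha\|_\infty\bigr)\|\beta-\alpha\|_\infty$.
\end{proof}

\subsection{A compactness criterion}

The smoothing in Step~3 below is the usual mollification, and the check that it preserves embeddedness is the same as in \cite[Lem.~3.1]{LiPan}.

\begin{proposition}\label{prop:compact}
Let $c$ be a Jordan curve, let $\theta_0<\dots<\theta_N=\theta_0+2\pi$ with $N\ge3$, and put $I_j=[\theta_{j-1},\theta_j]$.
Assume that for each $j$ there are Lipschitz Jordan arcs $\alpha^j_n\colon I_j\to\bR^2$ such that
\begin{enumerate}[(1)]
\item $\alpha_n^j=c$ at both endpoints of $I_j$, and $\alpha_n^j\to c|_{I_j}$ uniformly as $n\to\infty$;
\item the sequence of primitives $(F_{\alpha_n^j})_n$ is equicontinuous.
\end{enumerate}
Then $c$ is Liouville regular.
\end{proposition}
\begin{proof}
We use twice that an equicontinuous sequence on a compact interval stays equicontinuous when continuous functions tending uniformly to $0$ are added to its terms.

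\emph{Step 1: passing to polygons.}
By Lemmas~\ref{lem:polygon} and~\ref{lem:lipschitz}, we can replace $\alpha_n^j$ by an injective interpolation of it, changing both the arc and its primitive by less than $1/n$.
So we may assume that every $\alpha_n^j$ is polygonal.

\emph{Step 2: erasing one loop at each junction.}
Extend the notation periodically to all $j\in\bZ$.
Let $v^j_n\in I_j$ be the first time at which $\alpha_n^j$ meets the image of $\alpha_n^{j+1}$; it exists because both arcs pass through $c(\theta_j)$.
Define $u_n^{j+1}\in I_{j+1}$ by
\[
  \alpha_n^{j}(v_n^j)=\alpha_n^{j+1}(u_n^{j+1}).
\]
Any limit point $(v,u)\in I_j\times I_{j+1}$ of $(v_n^j,u_n^{j+1})_n$ satisfies $c(v)=c(u)$.
As $N\ge3$, the map $c$ is injective on $I_j\cup I_{j+1}$, so $v=u=\theta_j$.
Thus $u_n^j\to\theta_{j-1}$ and $v_n^j\to\theta_j$.

Take $n$ so large that $u_n^j<v_n^j$ for all $j$, and that $\alpha^j_n$ and $\alpha^k_n$ have disjoint images unless $k\equiv j$ or $j\pm1\pmod N$.
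The set $\alpha_n^j([u_n^j,v_n^j))$ misses the image of $\alpha_n^{j+1}$ by the choice of $v_n^j$, so these $N$ half-open arcs are pairwise disjoint.
Let $h_n^j\colon I_j\to[u_n^j,v_n^j]$ be the increasing affine bijection.
Then
\[
  Q_n|_{I_j}\coloneqq\alpha_n^j\circ h_n^j
\]
defines a polygonal Jordan curve $Q_n$.
The maps $h_n^j$ tend uniformly to the identity, so $Q_n\to c$ uniformly.
They are also $1$-Lipschitz, and $F_{Q_n}-F_{\alpha_n^j}\circ h_n^j$ is constant on $I_j$.
Hence $(F_{Q_n})_n$ is equicontinuous.

\emph{Step 3: smoothing.}
Fix $n$, write $Q=Q_n$, and let $d$ be the least length of the parameter interval of an edge.
For $0<\eta\le d/2$ put
\[
  Q^\eta(t)\coloneqq\frac1\eta\int_t^{t+\eta}Q(s)\,ds .
\]
These closed $C^1$-curves have a common Lipschitz constant and tend uniformly to $Q$ as $\eta\to0$.
On any interval $(r,r+d)$ the derivative $Q'$ takes at most two values.
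Since $Q$ is a Jordan curve, they are nonzero and do not point in opposite directions, so some linear functional is positive on both.
For $t\in[r,r+d/2]$ it is then positive on $(Q^\eta)'(t)$, which is the mean of $Q'$ over $[t,t+\eta]$.
Hence $Q^\eta$ is an immersion and separates distinct points of $S^1$ at distance at most $d/2$.
For points $s,t\in S^1$ at distance at least $d/2$, the quantity $|Q(s)-Q(t)|$ has a positive lower bound.
It follows that $Q^\eta$ is an embedding for small $\eta$.
By Lemma~\ref{lem:lipschitz}, we can choose such an embedding $c_n$ with $|c_n-Q_n|<1/n$ and $|F_{c_n}-F_{Q_n}|<1/n$ on $[0,2\pi]$.

Now $c_n\to c$ uniformly, and the functions $F_{c_n}$ are equicontinuous on $[0,2\pi]$ and vanish at $0$.
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $[0,2\pi]$.
Since $F_{c_n}(t+2\pi)=F_{c_n}(t)+F_{c_n}(2\pi)$, it converges locally uniformly on $\bR$.
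\end{proof}

\section{Arcs of finite hull variation}\label{sec:hull}

Throughout this section, $\gamma\colon[a,b]\to\bR^2$ is a Jordan arc.
For $\delta>0$, let $w(\delta)$ be the supremum of $W(\gamma|_I)$ over the compact intervals $I\subset[a,b]$ of length at most $\delta$.

\subsection{Variation and convex hulls}

\begin{lemma}\label{lem:holder}
Let $p,q\in[1,\infty]$ satisfy $1/p+1/q\ge1$, and interpret $\|u\|_{\pvar\infty}$ as $\osc u=\max u-\min u$.
Then
\[
  W(\gamma)\le\|\xi_\gamma\|_{\pvar p}\,\|x_\gamma\|_{\pvar q}.
\]
\end{lemma}
\begin{proof}
Let $(J_k)_k$ be as in Definition~\ref{def:hull}.
The set $\conv\gamma(J_k)$ lies in a rectangle with side lengths $A_k=\osc(\xi_\gamma|_{J_k})$ and $B_k=\osc(x_\gamma|_{J_k})$.
Each of these oscillations is attained by two points of $J_k$.
Therefore $\|A\|_{\ell^p}\le\|\xi_\gamma\|_{\pvar p}$ and $\|B\|_{\ell^q}\le\|x_\gamma\|_{\pvar q}$.
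The exponent $q'$ conjugate to $q$ is at least $p$, so
$\sum_kA_kB_k\le\|A\|_{\ell^{q'}}\|B\|_{\ell^q}\le\|A\|_{\ell^p}\|B\|_{\ell^q}$.
\end{proof}

\begin{lemma}\label{lem:small}
If $W(\gamma)<\infty$, then $w(\delta)\to0$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, there are $\varepsilon>0$ and $r\in[a,b]$ such that every neighborhood $U$ of $r$ in $[a,b]$ contains a family $(J_k)_k$ whose sum in Definition~\ref{def:hull} exceeds $2\varepsilon$.
Take $U$ so small that $\Area(\conv\gamma(U))<\varepsilon/2$, and discard the at most two intervals containing $r$.
The remaining family has sum greater than $\varepsilon$ and avoids a smaller neighborhood of $r$, in which we repeat the construction.
The union of $m$ families so obtained shows that $W(\gamma)>m\varepsilon$ for every $m$, a contradiction.
\end{proof}

\subsection{Cutting along a line}

The following estimate replaces Young integration.

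\begin{proposition}\label{prop:line}
Let $\phi$ be an $L$-Lipschitz homeomorphism of $\bR^2$, and let $M$ be the maximum of $|\xi|$ on $\phi(\conv\gamma([a,b]))$.
Suppose that $P=\gamma^\Delta$ is injective and $|\Delta|\le\delta$.
Then for $s,t\in[a,b]$ with $0<t-s\le\delta$,
\begin{equation}\label{eq:line}
  \Bigl|\int_s^t(\phi\circ P)^*\lambda\Bigr|
  \le LM\,|P(t)-P(s)|+2L^2\,w(3\delta).
\end{equation}
\end{proposition}
\begin{proof}
Let $\ell$ be the line through $P(s)$ and $P(t)$.
The times in $[s,t]$ at which $P$ is off $\ell$ form finitely many disjoint open intervals $(s_k,t_k)$, numbered from left to right.
Because $P$ is injective, $P|_{[s_k,t_k]}$ followed by the segment from $P(t_k)$ back to $P(s_k)$ is a polygonal Jordan curve $\Gamma_k$.
Let $D_k$ be the domain it encloses.
Let $\sigma$ be the path obtained from $P|_{[s,t]}$ by replacing each $P|_{[s_k,t_k]}$ with its chord.
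Then
\begin{equation}\label{eq:split}
  \int_s^t(\phi\circ P)^*\lambda=\int_{\phi\circ\sigma}\lambda+\sum_k\int_{\phi\circ\Gamma_k}\lambda .
\end{equation}

The polygonal path $\sigma$ stays in $\ell$, so its backtracking cancels, and the first term on the right is the integral of $\lambda$ over the $\phi$-image of the segment from $P(s)$ to $P(t)$.
Its absolute value is at most $LM|P(t)-P(s)|$.

To bound the other terms, let $J_k$ be the smallest closed interval with endpoints in $\Delta$ that contains $[s_k,t_k]$.
The convex set $\conv\gamma(J_k)$ contains $P(J_k)$, hence $\Gamma_k$, hence $D_k$.
Applying \eqref{eq:green} to the rectifiable Jordan curve $\phi\circ\Gamma_k$, we get
\[
  \Bigl|\int_{\phi\circ\Gamma_k}\lambda\Bigr|
  =\Area(\phi(D_k))\le L^2\Area(D_k)\le L^2\Area\bigl(\conv\gamma(J_k)\bigr).
\]
Each $(s_k,t_k)$ contains a point of $\Delta$, since an affine path cannot leave $\ell$ and return to it.
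Such a point in $(s_{k+1},t_{k+1})$ is at least $\max J_k$ and at most $\min J_{k+2}$.
Thus the $J_k$ with $k$ even have disjoint interiors, and so do those with $k$ odd.
All of them lie in $[s-\delta,t+\delta]\cap[a,b]$, which has length at most $3\delta$.
Hence $\sum_k\Area(\conv\gamma(J_k))\le2w(3\delta)$, and \eqref{eq:line} follows from \eqref{eq:split}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Finiteness of $W$ passes to subarcs, so we may assume that there are at least three arcs.
Let $\phi\circ\gamma$ be one of them, parametrized as a restriction of $c$; the value of $W$ does not depend on the parametrization.
By Lemma~\ref{lem:polygon}, choose injective interpolations $P_n=\gamma^{\Delta_n}$ with $|\Delta_n|\to0$.
The Lipschitz Jordan arcs $\alpha_n=\phi\circ P_n$ have the same endpoints as $\phi\circ\gamma$ and converge uniformly to it.
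Proposition~\ref{prop:line} gives
\[
  \limsup_{n\to\infty}\sup_{|t-s|\le\delta}|F_{\alpha_n}(t)-F_{\alpha_n}(s)|
  \le LM\sup_{|t-s|\le\delta}|\gamma(t)-\gamma(s)|+2L^2w(3\delta).
\]
By Lemma~\ref{lem:small}, the right-hand side tends to $0$ with $\delta$.
As each $F_{\alpha_n}$ is uniformly continuous, the sequence $(F_{\alpha_n})_n$ is equicontinuous.
Proposition~\ref{prop:compact} now shows that $c$ is Liouville regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}]
Lemma~\ref{lem:holder} shows that $W$ is finite for arcs of class (i), for arcs of class (ii) (take $p=\infty$ and $q=1$), and for arcs of finite $2$-variation (take $p=q=2$).
Apply Theorem~\ref{thm:hull}, with the given homeomorphism for an arc of class (iii) and with the identity otherwise.
The assertion about rectangles follows from Theorem~\ref{thm:peg}.
\end{proof}

\begin{remark}[Optimality of the exponent]\label{rem:sharp}
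Join the two spirals $\pm\theta^{-1/2}(\cos\theta,\sin\theta)$, $\mathrm e\le\theta\le\infty$, by a semicircle through their outer endpoints.
The resulting Jordan curve is not Liouville regular, by \cite[Lem.~2.2 and Thm.~6.3]{AI}.
However, it has finite $p$-variation for every $p>2$, by the same count as in \cite[Ex.~5.1]{LiPan}.
Indeed, the part of a spiral with $k\le\theta<k+1$ has length $O(k^{-1/2})$.
In any partition, at most one increment starts in this part and ends beyond it, and that increment has size $O(k^{-1/2})$.
So every $p$-variation sum along a spiral is at most a constant times $\sum_kk^{-p/2}<\infty$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Apostol}
T.~M. Apostol, \emph{Mathematical Analysis: A Modern Approach to Advanced Calculus}, 1st ed., Addison-Wesley, 1957.

\bibitem{AI}
T.~Asano and Y.~Ike, \emph{Liouville regular Jordan curves}, arXiv:2609.11598.

\bibitem{AIpeg}
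T.~Asano and Y.~Ike, \emph{The rectifiable rectangular peg problem}, arXiv:2412.21057.

\bibitem{BG}
H.~Boedihardjo and X.~Geng, \emph{Simple piecewise geodesic interpolation of simple and Jordan curves with applications}, Constr. Approx. \textbf{42} (2015), 161--180; arXiv:1309.1576.

\bibitem{GL21}
J.~E. Greene and A.~Lobb, \emph{The rectangular peg problem}, Ann. of Math. (2) \textbf{194} (2021), 509--517.

\bibitem{LiPan}
X.~Li and Y.~Pan, \emph{Rectangular pegs on Jordan curves of finite $p$-variation}, arXiv:2609.04918.

\bibitem{Werness}
B.~M. Werness, \emph{Regularity of Schramm--Loewner evolutions, annular crossings, and rough path theory}, Electron. J. Probab. \textbf{17} (2012), no.~81.

\bibitem{Young}
L.~C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
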